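\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ah}{\hat a}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sseff}{\sin^2\theta^{\rm eff}_W}
\newcommand{\Gl}{\Gamma_{\rm lep}}
\newcommand{\ord}{{\cal O}}

\begin{document}

\title{Precision Electroweak Relations and the Higgs Mass\\
to All Orders in Light Fermion Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Higgs mass dependence of the natural relations among electroweak
parameters is derived for diagrams with one boson loop and any number of
light fermion loops. It is given by a one dimensional integral over the
running gauge couplings, with no expansion in $m_H$. The known two loop term
in $\Delta r$ is recovered, and the three loop terms in $\Delta r$, $m_W$,
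$\sseff$ and the leptonic $Z$ width are evaluated. Once the running of
$\alpha$ is factored out, they change the sensitivity to $m_H$ by less than
$0.1\%$.
\end{abstract}

\section*{Natural Relations and Light Fermion Loops}

For given $\alpha$, $G_\mu$, $m_Z$ and fermion masses, the standard model
predicts the $W$ mass, the effective weak mixing angle and the leptonic $Z$
width, $\Gl$. The Higgs mass enters those predictions only through loops.
In the case of $m_W$ one writes \cite{sirlin80}
\beq
\frac{\pi\alpha}{\sqrt2\,G_\mu}=s^2m_W^2\,(1-\Delta r),\qquad
c^2=1-s^2=m_W^2/m_Z^2 . \label{dr}
\eeq
Marciano \cite{marciano} inverted the three relations, using their one loop
and leading two loop dependence on $m_H$, and concluded that the Higgs scalar
should be light. His best determination was $m_H=67^{+45}_{-27}$ GeV. A
current global fit gives \cite{gfitter}
\beq
m_H=112^{+19}_{-17}\ {\rm GeV}, \label{fit}
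\eeq
to be compared with the measured $125.13(11)$ GeV.

The functions of $m_H$ that are being inverted have improved along with the
data. Their fermionic two loop terms were found by Bauberger and Weiglein
\cite{bw,weiglein}, and the two loop calculations are now complete
\cite{twoloop}. At three loops, the dependence on $m_H$ is known in the limit
of vanishing electroweak gauge couplings \cite{faisst} and for a very heavy
Higgs \cite{btv}. The $\ord(\alpha^2\alpha_s)$ correction to $\Delta r$ was
recently completed, which leaves $\ord(\alpha^3)$ as its only missing third
order term \cite{dfgu}. The part of that term with three closed fermion loops
is available \cite{weiglein,cf}, but it does not depend on $m_H$.

Here I determine the $m_H$ dependence of the next class of light fermion
diagrams, at three loops and at every higher order. As in ref.~\cite{bw}, the
light fermions are the leptons and the first two quark generations. Their
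masses are neglected except in the running of $\alpha$. Attach a counting
factor $N$ to each of their closed loops. The terms to be found are then
\beq
\alpha\,(N\alpha)^n,\qquad n=0,1,2,\dots, \label{class}
\eeq
which carry the highest power of $N$ that can accompany $m_H$ in each order.
The case $n=1$ is that of refs.~\cite{bw,weiglein}. For $n\ge2$, the pieces
generated from lower orders by the running of $\alpha$ follow from well known
arguments \cite{sirlin84}. To my knowledge, the rest has not been computed
before. I assume $m_H>m_Z$ and write $H=m_H^2$. A dot stands for $H\,d/dH$.
Summed expressions are meant as power series in the coupling.

Consider first the approximation in which all loops are fermionic
\cite{kl}. I use Euclidean momenta, dimensional regularization and the
unitary gauge. The SU(2)$_L$ and hypercharge fields, $W^a$ and $Y$, are
scaled so that covariant derivatives contain no couplings. With $Z=W^3-Y$,
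the Higgs field $\phi$ interacts with them only through
\beq
{\cal L}=\frac{v^2}{8}\left(1+\frac{\phi}{v}\right)^2
\left[(W^1_\mu)^2+(W^2_\mu)^2+Z_\mu^2\right]. \label{lag}
\eeq
Integrating out the light fermions adds a functional of $W^a$ and $Y$ which
does not contain $\phi$. Its quadratic part is transverse, because the
fermions are massless. It has no $W^3Y$ term, because the weak isospin of each
multiplet is traceless. Hence, it only makes the two gauge couplings run with
$t=k^2$,
\beq
\xi\equiv\frac{e^2}{g^2(t)}=\sigma_0-\ah b\,\ell,\qquad
\xi'\equiv\frac{e^2}{g'^2(t)}=1-\sigma_0-\ah b'\ell,\qquad
\ell=\ln\frac{t}{m_Z^2}, \label{run}
\eeq
where $\sigma_0$ is a free parameter and
\beq
b=3,\qquad b'=\frac{49}{9},\qquad b_e\equiv b+b',\qquad
\ah=\frac{e^2}{16\pi^2}=\frac{\alpha}{4\pi(1-\Delta\alpha)} .
\eeq
As usual, $\Delta\alpha$ describes the running of $\alpha$ up to $m_Z$. It is
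convenient to define
\beq
X_W=\xi,\qquad X_Z=\frac{\xi\xi'}{\xi+\xi'},\qquad
\sigma=\frac{\xi}{\xi+\xi'},\qquad
\Phi=\frac{e^2v^2}{4},\qquad \mu_V^2(t)=\frac{\Phi}{X_V},
\eeq
for $V=W,Z$. The neutral kinetic term is diagonalized by
$\xi(Z+Y)^2+\xi'Y^2=X_ZZ^2+(\xi+\xi')(Y+\sigma Z)^2$. So, the fields in
(\ref{lag}) have the propagators
\beq
D^V_{\mu\nu}(k)=\frac{4}{v^2}\left[\delta_{\mu\nu}
-\left(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{t}\right)(1-f_V)\right],\qquad
f_V=\frac{\mu_V^2(t)}{t+\mu_V^2(t)} . \label{prop}
\eeq
The charged and neutral current amplitudes are proportional to
\beq
\frac{e^2}{\Phi+tX_W},\qquad
\frac{e^2QQ'}{t(\xi+\xi')}+
\frac{e^2(T_3-\sigma Q)(T_3'-\sigma Q')}{\Phi+tX_Z}. \label{amp}
\eeq
Their resonance poles lie at $t=-z_V$, where
\beq
z_VX_V=\Phi,\qquad \ell=\ell_V\equiv\ln(z_V/m_Z^2)-i\pi . \label{pole}
\eeq
At three loops the definition of the masses matters. I adopt the gauge
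invariant one \cite{sirlin91} used in ref.~\cite{marciano}. For
$z_V=M_V^2-iM_V\Gamma_V$ it is $m_V^2=M_V^2+\Gamma_V^2$, or equivalently
\beq
m_V^{-2}=\re z_V^{-1}. \label{mass}
\eeq

Now add one loop that is not made of light fermions. A top or bottom quark
loop involves the Higgs at this order only through a tadpole. The other terms
in (\ref{class}) are the one loop diagrams built from the dressed propagators
and from the dressed multi-boson vertices. Those vertices are complicated,
but none of them has a Higgs leg. The Higgs also does not couple to the
external fermions. Both ends of a Higgs line must therefore lie on tree level
bosonic vertices. The two point functions, vertex corrections and boxes of a
four fermion process then contain a Higgs line in only three ways: in a
tadpole, in the $\phi\phi VV$ seagull, or in the $V\phi$ loop of the $W$ or
$Z$ self-energy. The field $Y$, and with it the electric charge, is
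unaffected.

The Higgs thus enters (\ref{amp}) only through the replacement
$\Phi\to\Phi[1+\delta_V(z)]$, where $z=-q^2$ and $q$ is the external momentum.
The tadpoles and the seagull multiply the whole mass term in (\ref{lag}) by a
constant. The $V\phi$ loop has two vertices $v/2$ and changes the inverse
propagator by $-(v^2/4)\int D^V_{\mu\nu}(k)/[(k+q)^2+H]$. The first
$\delta_{\mu\nu}$ in (\ref{prop}) again gives a constant common to $W$ and
$Z$. Projecting the remainder transverse to $q$, one finds
\beq
\delta_V(z)=C+\frac{4}{v^2}\int\frac{d^dk}{(2\pi)^d}
\left[1-\frac{k_\perp^2}{(d-1)k^2}\right]\frac{1-f_V(k^2)}{(k+q)^2+H},
\label{delta}
\eeq
where $k_\perp$ is orthogonal to $q$. Here and below, $C$ denotes a divergent
quantity which depends on $H$ but not on $z$ or $V$.

The term in (\ref{delta}) without $f_V$ is an ordinary one loop integral.
Combining the denominators $k^2$ and $(k+q)^2+H$ turns it into
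\beq
C-\frac{1}{8\pi^2v^2}\int_0^1dx\,\Delta_x\,(\ln\Delta_x+{\rm const}),
\qquad \Delta_x=xH-x(1-x)z . \label{gaugeless}
\eeq
Since $\partial\Delta_x/\partial H=x$, the divergent constant drops out of the
$z$ dependent part of its $H$ derivative.

The term with $f_V$ converges after one $H$ derivative, in every order, and
can be evaluated at $d=4$. Let $\theta$ be the angle between $k$ and $q$, and
let $U_j(\cos\theta)$ be the Chebyshev polynomials of the second kind. They
are orthonormal under the four dimensional angular average. For $z<0$ their
generating function gives
\beq
\frac{1}{(k+q)^2+H}=u\sum_{j\ge0}\left(-u\sqrt{-tz}\right)^jU_j,\qquad
u=\frac{2}{t+H-z+\Omega},
\eeq
with $\Omega=\sqrt{(t+H-z)^2+4tz}$. The square bracket in (\ref{delta})
equals $\frac34+\frac1{12}U_2$. The average of the product is therefore
$\frac34(u-tzu^3/9)$. From
\beq
tzu^2+(t+H-z)u=1 \label{quad}
\eeq
one has $\partial u/\partial H=-u/\Omega$. The radial measure is
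$t\,dt/16\pi^2$, and $1/16\pi^2v^2=\ah/4\Phi$. Collecting terms gives
\beq
\dot\delta_V(z)=\dot C+\frac{\ah}{4\Phi}\,J_V(z), \label{ddelta}
\eeq
\beq
J_V(z)=-2H\int_0^1dx\,x\ln\left[1-(1-x)\frac zH\right]
+H\int_0^\infty dt\,\frac{tu\,(3-tzu^2)}{\Omega}\,
\frac{\mu_V^2(t)}{t+\mu_V^2(t)} . \label{J}
\eeq
That function contains all light fermion insertions in the Higgs loop. The
zeros of $\Omega$ lie at $z=(\sqrt H\pm i\sqrt t)^2$, so $J_V$ is analytic
for $|z|<H$. By (\ref{mass}), $|z_V|\le m_V^2<H$. Hence, (\ref{J}) can be
used at the complex poles as it stands.

The square root can be removed by taking $u$ as the integration variable.
Equation (\ref{quad}) gives
\beq
t=\frac{1-(H-z)u}{u(1+zu)},\qquad
\frac{dt}{\Omega}=-\frac{du}{u(1+zu)},\qquad 0<u<\frac1{H-z}.
\eeq
At order $\ah^n$, the integrand is then a rational function of $u$ times at
most $n$ logarithms of linear factors. Thus, the $n+1$ loop term of $J_V$
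consists of multiple polylogarithms of weight at most $n+1$. That extends a
property known at two loops \cite{bw,st} to all orders.

It remains to translate (\ref{ddelta}) into observables. When $H$ changes,
$e$ stays fixed, while $\sigma_0$ and $\Phi$ must be readjusted to keep the
inputs fixed. That readjustment is itself of the order (\ref{class}). Its
effect on diagrams which already have a boson or top loop is of higher order,
as is the renormalization of $H$. So, the diagrams without a Higgs line are
not needed. By (\ref{amp}), muon decay measures
\beq
\Phi_\mu\equiv\frac{e^2}{4\sqrt2\,G_\mu}=\Phi\,[1+\delta_W(0)],
\eeq
up to such diagrams. The pole equation becomes
$X_V=[\Phi_\mu+\Phi\,\delta_V(z_V)-\Phi\,\delta_W(0)]/z_V$, from which $C$
cancels. Define
\beq
j_V(z)=J_V(z)-J_W(0),\qquad
\beta_V=-\frac{\partial\ln X_V}{\partial\ell},\qquad
\nu_V=\frac{\partial X_V}{\partial\sigma_0},
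\eeq
so that $\nu_W=1$ and $\nu_Z=1-2\sigma$. Differentiating the pole equation
and using (\ref{pole}), one obtains
\beq
\Phi\,(1-\beta_V)\,H\frac{d}{dH}\frac1{z_V}
=\nu_V\dot\sigma_0-\frac1{z_V}\left[\dot\Phi_\mu+\frac{\ah}{4}\,j_V(z_V)\right],
\label{resp}
\eeq
with everything evaluated at $\ell_V$. To take the real part required by
(\ref{mass}), introduce
\beq
w_V=\re\frac1{1-\beta_V},\qquad
\langle O\rangle_V=\frac1{w_V}\re\frac{O(z_V)}{1-\beta_V},
\eeq
\beq
E_V=\langle j_V/z\rangle_V,\qquad \bar\nu=\langle\nu_Z\rangle_Z,\qquad
R=E_Z/\bar\nu .
\eeq

For fixed $\alpha$, $G_\mu$ and $m_Z$, the $Z$ equation in (\ref{resp}) gives
$\dot\sigma_0=\ah R/4$. The $W$ equation then gives the shift in $m_W$. The
effective angle is $\re\sigma$ at $\ell=-i\pi$, plus terms without a Higgs
line. The results are
\begin{align}
\frac{d\ln m_W}{d\ln m_H}&=-\frac{\ah}{4}\,\frac{m_W^2w_W}{\Phi}\,(R-E_W),
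\label{mw}\\
\frac{d\sseff}{d\ln m_H}&=\frac{\ah}{2}\,R\,
\re\frac1{\xi+\xi'}\bigg|_{\ell=-i\pi}
=\frac{\ah}{2}\,\frac{R}{1+\pi^2\ah^2b_e^2}. \label{sw}
\end{align}
For $\Delta r$, one instead holds $\alpha$, $m_W$ and $m_Z$ fixed and solves
the two equations for $\dot\Phi_\mu$. Since
$1-\Delta r=(1-\Delta\alpha)\Phi_\mu/s^2m_W^2$, that leads to
\beq
\frac{\partial\Delta r}{\partial\ln m_H}=\frac{\alpha}{8\pi s^2m_W^2}\;
\frac{E_Z-\bar\nu E_W}{\langle1/z\rangle_Z-\bar\nu\langle1/z\rangle_W}.
\label{ddr}
\eeq

A partial width requires a convention at three loops. In the spirit of
ref.~\cite{gks}, I define it by the residue of (\ref{amp}) at $z_Z$,
\beq
\Gl=\frac{e^2m_Z}{192\pi}\,\frac{1+|1-4\sigma|^2}{|K|},\qquad
K=\frac{d}{dz}\left[zX_Z-\Phi\,\delta_Z\right],
\eeq
again up to diagrams without a Higgs line. For fixed $\alpha$, $G_\mu$ and
$m_Z$, the chain rule gives
\beq
\frac{d\ln\Gl}{d\ln m_H}=-2\re\frac{\dot K}{X_Z(1-\beta_Z)}
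-\frac{16\re\left[(1-4\sigma)^*\dot\sigma\right]}{1+|1-4\sigma|^2},
\label{gam}
\eeq
where
\begin{align}
\dot K&=(\nu_Z+\partial_\ell\nu_Z)\,\dot\sigma_0
+(\partial_\ell X_Z+\partial_\ell^2X_Z)\,\dot\ell_Z
-\frac{\ah}{4}\,\partial_zJ_Z, \nonumber\\
\dot\sigma&=\frac{\dot\sigma_0}{\xi+\xi'}+\dot\ell_Z\,\partial_\ell\sigma,
\qquad
\dot\ell_Z=\frac{\ah}{4}\,\frac{j_Z-z_Z\nu_ZR}{\Phi(1-\beta_Z)} .
\end{align}
Equations (\ref{mw})--(\ref{ddr}) and (\ref{gam}), with (\ref{J}), give the
complete $m_H$ dependence of the terms (\ref{class}) for every $n$.

To extract the three loop terms, expand through relative order $\ah^2$. With
$\bar b=b-b_e\sigma_0$,
\begin{align}
X_Z&=\sigma_0(1-\sigma_0)-\ah\left[b(1-\sigma_0)^2+b'\sigma_0^2\right]\ell
-\ah^2\bar b^2\ell^2, \nonumber\\
\sigma&=\sigma_0-\ah\bar b\,\ell-\ah^2b_e\bar b\,\ell^2 .
\end{align}
By (\ref{mass}), $m_V^2/z_V=1+i\gamma_V$ with $\gamma_V$ real and
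$\ord(\ah)$. The real parts of (\ref{pole}) then determine $\sigma_0$ and
$\Phi$ in terms of the masses,
\beq
\frac{\Phi}{m_W^2}=\sigma_0-\ah b\ln c^2,\qquad
\frac{\Phi}{m_Z^2}=\sigma_0(1-\sigma_0)+\pi^2\ah^2\bar b^2 . \label{lo}
\eeq
In terms of $L=\ln(t/m_V^2)$, it follows that
\beq
m_V^2/\mu_V^2(t)=1-a_VL-\kappa_V(L^2+\pi^2),
\eeq
where $\kappa_W=0$ and
\beq
a_W=\frac{\ah b\,m_W^2}{\Phi},\qquad
a_Z=\frac{\ah\left[b(1-\sigma_0)^2+b'\sigma_0^2\right]m_Z^2}{\Phi},\qquad
\kappa_Z=\frac{\ah^2\bar b^2m_Z^2}{\Phi}.
\eeq
The imaginary parts of (\ref{pole}) give $\gamma_V=\pi a_V+\ord(\ah^2)$.
Since ${\rm Im}\,\beta_V=\ord(\ah^2)$, while the averaged quantities have
imaginary parts $\ord(\ah)$, one may set
\beq
\langle O\rangle_V=\re O(z_V),\qquad w_V=\frac1{1-a_V},\qquad
\bar\nu=1-2\sigma_0-2\pi^2\ah^2b_e\bar b .
\eeq
With $p=t/(t+m_V^2)$, the last factor in (\ref{J}) becomes
\beq
f_V=(1-p)\left[1+a_V\,pL+a_V^2\,p^2L^2+\kappa_V\,p(L^2+\pi^2)\right].
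\eeq
Its four terms define four functions of $z/m_V^2$ and $h=H/m_V^2$,
\beq
J_V(z)/m_V^2=I_0+a_VI_1+a_V^2I_2+\kappa_VI_3, \label{In}
\eeq
the first integral of (\ref{J}) being included in $I_0$.

The shift from $m_V^2$ to the complex pole adds one more term. Let a prime
denote $m_V^2\partial_z$. Taylor expansion in $\gamma_V$ gives
$m_V^2\re(J_V/z_V)=J_V-\gamma_V^2J_V''/2$, with the right side taken at
$z=m_V^2$. Therefore,
\beq
E_V={\cal J}_V(m_V^2)-\frac{m_W^2}{m_V^2}\,{\cal J}_W(0),\qquad
{\cal J}_V=I_0+a_VI_1+a_V^2\left(I_2-\frac{\pi^2}{2}I_4\right)+\kappa_VI_3,
\label{E}
\eeq
where $I_4=I_0''$ at $z=m_V^2$ and $I_4=0$ at $z=0$. For the width one needs
$\tilde E=\re(z\,\partial_zJ_Z)/m_Z^2$ at $z_Z$. It has the same form as
${\cal J}_Z$, with $I_0,\dots,I_3$ replaced by $I_0',\dots,I_3'$ and with
$I_4=2I_0'+4I_0''+I_0'''$. The shift $\dot\ell_Z$ starts with an imaginary
term of $\ord(\ah^2)$ and first affects (\ref{gam}) at four loops. One is
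left with
\begin{align}
\frac{d\ln\Gl}{d\ln m_H}={}&\frac{\ah\,m_Z^2w_Z}{2\Phi}
\left\{\tilde E-R\left[\bar\nu+2\ah\bar b
-\pi^2a_Z(a_Z\bar\nu+2\ah\bar b)\right]\right\} \nonumber\\
&-4\ah R\;\frac{(2\bar\nu-1)(1-\pi^2\ah^2b_e^2)+4\pi^2\ah^2b_e\bar b}
{1+(2\bar\nu-1)^2+16\pi^2\ah^2\bar b^2}. \label{gam3}
\end{align}

At $z=0$, where $u=1/\Omega=1/(t+H)$, the integrals are elementary. With
$\eta=h-1$ and $l=\ln h$,
\begin{align}
I_0&=\frac{3h(\eta-l)}{\eta^2},\qquad I_1=\frac{hl}{\eta}\,I_0, \nonumber\\
I_2&=\frac{h^2l^2}{\eta^2}\,I_0
+3\pi^2h\left[\frac{5}{6\eta^2}+\frac{h^2+2}{3\eta^3}
-\frac{h^2l}{\eta^4}\right], \label{zero}\\
I_3&=\frac{3h^2l^2+4\pi^2h(h+1)}{\eta^2}-\frac{2h^2l\,(l^2+4\pi^2)}{\eta^3}.
\nonumber
\end{align}
The differences between $z=m_V^2$ and $z=0$ have integrands that decay
exponentially in $L$ and are analytic for $|{\rm Im}\,L|<\pi$. The
trapezoidal rule in $L$ therefore converges very quickly. I evaluated them,
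and the derivatives, by hand, with step $\ln2$ for $m_H=125$ GeV and $\ln4$
for the larger masses. For $I_0$ and its derivatives one can also use the
usual one loop representation
\beq
I_0=h\int_0^1dx\,x\left(\frac4{P}-2\ln P\right)+{\rm const},\qquad
P=1+\eta x-x(1-x)\frac{z}{m_V^2}. \label{feyn}
\eeq
At $m_H=125$ GeV, eqs.~(\ref{J}) and (\ref{feyn}) both give
$I_0(m_W^2)-I_0(0)=0.52797$ for the $W$. The integrals are collected in
table~\ref{tabone}.

\begin{table}[tbh]
\begin{center}
\caption{Integrals entering (\ref{E}) and (\ref{gam3}), for $m_W=80.3625$ GeV
and $m_Z=91.1879$ GeV \cite{gfitter}. The last digit may be off by one or
two units. \label{tabone}}
\smallskip
\begin{tabular}{llrrrrr}
\hline
$m_H$ (GeV) & & $I_0$ & $I_1$ & $I_2$ & $I_3$ & $I_4$\\
\hline
125 & ${\cal J}_W(0)$     & 1.9306 & 2.907 & 8.314 & -- & 0\\
    & ${\cal J}_W(m_W^2)$ & 2.4586 & 2.795 & 8.094 & -- & 0.128\\
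    & ${\cal J}_Z(m_Z^2)$ & 2.3621 & 2.301 & 6.560 & 20.32 & 0.170\\
    & $\tilde E$          & 0.6237 & $-0.165$ & $-0.227$ & $-0.27$ & 2.014\\[4pt]
250 & ${\cal J}_W(0)$     & 2.4706 & 6.254 & 22.242 & -- & 0\\
    & ${\cal J}_W(m_W^2)$ & 2.8903 & 6.273 & 22.162 & -- & 0.026\\
    & ${\cal J}_Z(m_Z^2)$ & 2.8253 & 5.563 & 18.805 & 40.29 & 0.035\\
    & $\tilde E$          & 0.4524 & $-0.001$ & $-0.122$ & 0.40 & 1.049\\[4pt]
500 & ${\cal J}_W(0)$     & 2.7810 & 10.437 & 47.428 & -- & 0\\
    & ${\cal J}_W(m_W^2)$ & 3.1436 & 10.477 & 47.480 & -- & 0.005\\
    & ${\cal J}_Z(m_Z^2)$ & 3.1094 & 9.687 & 41.984 & 68.35 & 0.007\\
    & $\tilde E$          & 0.3730 & 0.041 & 0.038 & 0.32 & 0.774\\
\hline
\end{tabular}
\end{center}
\end{table}

For the same $m_W$ and $m_Z$, eq.~(\ref{lo}) leads to
$\kappa_Z=7.155\,\ah^2$ and
\begin{align}
\sigma_0&=0.223337-2.6368\,\ah+23.7\,\ah^2, &
a_W&=13.433\,\ah+113.0\,\ah^2, \nonumber\\
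\bar\nu&=0.553326+5.2737\,\ah-233.1\,\ah^2, &
a_Z&=11.998\,\ah+134.8\,\ah^2, \label{num}\\
\Phi/s^2m_W^2&=1-8.411\,\ah+106.2\,\ah^2 . \nonumber
\end{align}
At $m_H=125$ GeV, for example,
\beq
E_W=0.5280-1.52\,\ah-167\,\ah^2,\qquad
E_Z=0.8627-2.73\,\ah-141\,\ah^2 .
\eeq
Each of the four slopes can now be written as
\beq
\frac{dO}{d\ln m_H}=k_0\left(1+k_1\ah+k_2\ah^2+\cdots\right). \label{k}
\eeq
The coefficients are listed in table~\ref{tabtwo}. The entries $k_2$ are the
new three loop terms.

\begin{table}[tbh]
\begin{center}
\caption{One, two and three loop coefficients in (\ref{k}). The values of
$k_0$ assume $\Delta\alpha=0.0590$, so that $\ah=6.171\times10^{-4}$. The
estimated numerical error in $k_2$ is a few units. \label{tabtwo}}
\smallskip
\begin{tabular}{lcrrr}
\hline
$O$ & $m_H$ (GeV) & $10^4k_0$ & $k_1$ & $k_2$\\
\hline
$\Delta r$ & 125 & 33.21 & 15.4 & $-536$\\
           & 250 & 39.24 & 22.4 & $-263$\\
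           & 500 & 43.59 & 30.5 & 140\\[4pt]
$\ln m_W$  & 125 & $-7.12$ & 4.1 & 718\\
           & 250 & $-8.42$ & 11.1 & 913\\
           & 500 & $-9.35$ & 19.2 & 1224\\[4pt]
$\sseff$   & 125 & 4.81 & $-12.7$ & $-325$\\
           & 250 & 5.05 & $-7.9$ & $-147$\\
           & 500 & 5.29 & $-1.8$ & 21\\[4pt]
$\ln\Gl$   & 125 & $-8.31$ & 57.3 & $-1670$\\
           & 250 & $-12.34$ & 51.5 & $-1630$\\
           & 500 & $-14.72$ & 55.9 & $-1058$\\
\hline
\end{tabular}
\end{center}
\end{table}

The two loop entries allow an independent test. Bauberger and Weiglein
\cite{bw} worked in a general $R_\xi$ gauge with on-shell counterterms. They
used $1+\Delta\tilde r=1/(1-\Delta r)$, expanded in powers of $\alpha$. Its
slope is that of $\Delta r$ divided by $[(1-\Delta\alpha)\Phi/s^2m_W^2]^2$.
By (\ref{num}), the two loop light fermion slope not contained in
$\Delta\alpha$ is then $k_0(k_1+16.8)\alpha/4\pi$. That equals 6.22, 8.93 and
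$11.97\times10^{-5}$ at the three Higgs masses. Integrating the quadratic in
$\ln m_H$ through those values, starting from 100 GeV, gives the following
shifts in units of $10^{-5}$
\beq
\begin{array}{lccccc}
m_H\ ({\rm GeV}) & 200 & 300 & 400 & 500 & 600\\
\text{from (\ref{ddr})} & 4.6 & 8.2 & 11.2 & 13.8 & 16.0\\
\text{from ref.~\cite{bw}} & 4.8 & 8.4 & 10.9 & 13.6 & 15.9
\end{array}
\eeq
The last row is the total in their table~1, minus the one loop, top and
$\Delta\alpha$ columns, taken relative to 100 GeV. It has a rounding
uncertainty of about one unit. The two calculations agree well within that
margin.

In the same fully expanded convention, with the masses (\ref{mass}), the
three loop slope at $m_H=125$ GeV is
\begin{align}
\frac{\partial\Delta\tilde r^{(N^2\alpha^3)}}{\partial\ln m_H}
&=k_0\left[3\Delta\alpha^2+3\,(32.2)\,\Delta\alpha\,\frac{\alpha}{4\pi}
-276\left(\frac{\alpha}{4\pi}\right)^2\right] \nonumber\\
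&=(3.47+1.10-0.03)\times10^{-5}. \label{three}
\end{align}
That is $1.4\%$ of the one loop slope. For comparison, the entire correction
with three closed fermion loops is $2.5\times10^{-5}$ \cite{cf}. The first two
terms in (\ref{three}) follow from lower orders and the running of $\alpha$.
The third requires the three loop diagrams, and it turns out to be small.

\section*{Discussion}

The light fermion corrections (\ref{class}) to the Higgs mass sensitivity of
the natural relations are now known to all orders. When they are organized as
in (\ref{k}), successive terms fall rapidly. At 125 GeV,
\beq
\frac{dm_W}{d\ln m_H}=-(57.24+0.146+0.016)\ {\rm MeV}
\eeq
from one, two and three loops. None of the three loop terms in
table~\ref{tabtwo} exceeds $7\times10^{-4}$ of the leading one.

Perturbative QCD corrections to the light quark loops need no new derivation.
They preserve transversality, induce no $W^3Y$ term for massless doublets, and
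generate no Higgs vertex. They only change the $\ell$ dependence of $\xi$ and
$\xi'$. Equations (\ref{J}), (\ref{mw}), (\ref{ddr}), (\ref{gam}) and the
first form of (\ref{sw}) therefore continue to hold. At first order, the quark
parts of $b$ and $b'$, which are 2 and $22/9$, are multiplied by
$1+\alpha_s/\pi$.

Could the higher orders upset the preference for a light Higgs found in
ref.~\cite{marciano}? The low energy $\rho$ parameter shows most simply what
they do. Its Higgs dependent part is $\delta_W(0)-\delta_Z(0)$. Using
$\mu_Z^2-\mu_W^2=v^2g'^2(t)/4$ in (\ref{J}), one finds
\beq
\frac{d\ln\rho}{d\ln m_H}=-\frac{3}{32\pi^2}\int_0^\infty
\frac{H\,dt}{(t+H)^2}\;g'^2(t)\;
\frac{t}{t+\mu_W^2(t)}\;\frac{t}{t+\mu_Z^2(t)} . \label{rho}
\eeq
The couplings (\ref{run}) are positive up to a Landau pole at
$\ell\simeq120$. The series can be summed by cutting off the integral at any
$\Lambda^2$ below that pole, which changes each order only by $H/\Lambda^2$
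times logarithms. The integrand is then positive, and its last two factors
are smaller than one. Hence, $\rho$ decreases strictly with $m_H$, at a rate
bounded by an average of $g'^2$. Veltman's screening \cite{veltman} survives
the summation.

For a heavy Higgs, every order can be given explicitly. The integral in
(\ref{J}) is dominated by $t\sim H$, where $tf_V\to\mu_V^2$ and
$u,1/\Omega\to1/(t+H)$. Up to terms suppressed by $m_Z^2/H$ times logarithms,
$j_W=z/3$ and
\beq
j_Z=\frac z3+\frac{3\Phi}{1-\sigma_0}\sum_{n\ge0}
\left(\frac{\ah b'}{1-\sigma_0}\right)^n\frac{d^n}{dy^n}
\left[\left(\frac{H}{m_Z^2}\right)^y\frac{\pi y}{\sin\pi y}\right]_{y=0}.
\eeq
The $n=0$ term reproduces the familiar
$\partial\Delta r/\partial\ln m_H=11\alpha/24\pi s^2$. In the language of
Peskin and Takeuchi \cite{pt}, the term $z/3$ is the Higgs logarithm in $S$,
which receives no light fermion correction. The sum belongs to $T$. All of its
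logarithms of $m_H$, leading or not, come from the running of the hypercharge
coupling.

Two limitations should be stated. First, only the dependence on $m_H$ has been
obtained. The $m_H$ independent part of the $\ord(N^2\alpha^3)$ correction
involves the dressed multi-boson vertices and is still unknown. Second, three
loop diagrams with fewer than two light fermion loops are not included. Those
with a top quark are needed before (\ref{three}) is used in a fit, since at
two loops they cancel much of the $\Delta\alpha$ term \cite{bw}. The present
result thus extends the functions of $m_H$ on which the indirect determination
rests, but it does not narrow the interval (\ref{fit}). That will take those
missing terms and, above all, better measurements of $m_W$ and $\sseff$.

\end{document}
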